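\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[british]{babel}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\atr}{\mathsf{ATR}_0^{\mathsf{set}}}
\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\ca}[1]{\Pi^1_{#1}\textsf{-CA}_0}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\Pat}{\mathsf{Pat}}
\newcommand{\Sys}{\mathsf{Sys}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\res}{\!\restriction\!}
\newcommand{\M}{\mathfrak M}

\title[Higher patterns of resemblance and second order arithmetic]{Higher patterns of resemblance, dilators\\ and second order arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

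\begin{document}

\begin{abstract}
A.~Freund has shown that Carlson's $\Sigma_1$-patterns of resemblance, relativized to dilators, characterize $\Pi^1_1$-comprehension. We extend this analysis to all finite orders. The existence of $\Sigma_n$-elementary pairs of ordinals, for all~$n$ and relative to all normal dilators, is equivalent to $\Pi^1_3$-reflection for full second order arithmetic. For an axiomatic version of patterns we determine the strength at each order $n\geq2$. It characterizes the existence of $\beta$-models of $\Pi^1_n$-comprehension, and it axiomatizes the $\Pi^1_3$-theorems of $\Pi^1_n$-comprehension over~$\mathsf{RCA}_0$. The proofs use neither cut elimination nor ordinal notation systems.
\end{abstract}

\maketitle

\section{Introduction}

T.~Carlson's patterns of resemblance~\cite{carlson} arise when elementarity between ordinals is defined in a language that can speak about this very relation. A normal dilator~$E$ provides each ordinal with a representation $\gamma\simeq(\sigma;\gamma_0,\dots,\gamma_{m-1})$, where $\sigma$ is a constructor symbol. Let the language $\mathcal L_E$ consist of these relations, the order~$\leq$, and symbols $\leq^E_j$ for $1\leq j\leq\omega$. By recursion on~$\beta$ one stipulates
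\begin{equation}\label{eq:patterns}
\alpha\leq^E_j\beta\quad:\Leftrightarrow\quad\text{$\alpha$ is a $\Sigma_j$-elementary $\mathcal L_E$-substructure of $\beta$}.
\end{equation}
Here a $\Sigma_j$-formula has $j$ blocks of quantifiers in front of a quantifier-free matrix, and $\Sigma_\omega$ comprises all formulas. We write $<^E_j$ for the strict relation.

For the language in which only $\leq^E_1$ is present, A.~Freund~\cite{freund-patterns} has proved the following over the set-theoretic version $\atr$ of arithmetical transfinite recursion: each normal dilator~$E$ admits an ordinal $\Omega\leq_1^EE(\Omega+1)$ if, and only if, each set lies in an admissible set. The latter amounts to $\Pi^1_1$-comprehension, and the result answers a question in A.~Montalb\'an's list~\cite{montalban}. Carlson expects patterns of higher order to reach the strength of second order arithmetic~$\mathsf Z_2$ (see~\cite[Section~13]{carlson}). Our first result confirms this for relativized patterns. By \emph{$\Pi^1_3$-reflection} for a theory we mean the uniform schema which says that its $\Pi^1_3$-theorems are true.

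\begin{theorem}\label{thm:full}
The following are equivalent over $\atr$:
\begin{enumerate}[label=(\roman*)]
\item for each normal dilator $E$ and each finite $n\geq1$ there are ordinals $\alpha<^E_n\beta$,
\item for each finite $n$, any set lies in an admissible set that satisfies $\Sigma_n$-separation and $\Sigma_n$-collection,
\item $\Pi^1_3$-reflection holds for $\mathsf Z_2$.
\end{enumerate}
Furthermore, $<^E_\omega$ has chains of all finite lengths for each normal dilator~$E$ if, and only if, each set lies in the first member of elementary chains $A_0\in\dots\in A_k$ of admissible sets, for all finite~$k$.
\end{theorem}

The proof needs just three properties of patterns, which we take as the axioms of a \emph{resemblance system} (Definition~\ref{def:system}). Such a system is a well order with transitive relations $<_1,\dots,<_n$ along which finite configurations can be copied. A \emph{full} point plays the role of Freund's ordinal~$\Omega$. In a \emph{saturated} system, points of this kind and their approximations are limits of their $<_n$-predecessors. For these systems we obtain exact results at each order.

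\begin{theorem}\label{thm:models}
For $2\leq n<\omega$, the following are equivalent over $\atr$:
\begin{enumerate}[label=(\roman*)]
\item each dilator has a saturated resemblance system of order $n$ with a full point,
\item each set lies in an admissible set that satisfies $\Sigma_{n-1}$-separation,
\item each subset of $\mathbb N$ lies in a countable coded $\beta$-model of $\ca n$.
\end{enumerate}
\end{theorem}

For finite $k\geq1$, let $\Sys(n,k)$ assert that each dilator has a resemblance system of order~$n$ with a $<_n$-chain of $k$ points, the largest of which is full. This is a $\Pi^1_3$-statement of second order arithmetic. It allows for a weak base theory, as asked for in the introduction of~\cite{freund-patterns}.

\begin{theorem}\label{thm:reflection}
Let $2\leq n<\omega$. Over $\rca$, the statements $\Sys(n,1),\Sys(n,2),\dots$ axiomatize the $\Pi^1_3$-theorems of~$\ca n$, and the single statement $\forall k\in\mathbb N\,\Sys(n,k+1)$ is equivalent to $\Pi^1_3$-reflection for~$\ca n$.
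\end{theorem}

For the particular relations from~(\ref{eq:patterns}) and a fixed finite $n\geq2$, our bounds are one level apart. The existence of arbitrarily long finite $<^E_n$-chains for all~$E$ implies $\Pi^1_3$-reflection for $\ca n$, and it follows from $\Pi^1_3$-reflection for $\ca{n+1}$ (Corollary~\ref{cor:sandwich}). We expect that the lower bound is exact, but we have not proved this.

Let us relate these results to earlier work. The theorem of~\cite{freund-patterns} is reduced to the Bachmann-Howard principle~\cite{freund-wop,freund-computable}, whose strength is established by an ordinal analysis of Kripke-Platek set theory. Freund and M.~Rathjen~\cite{freund-rathjen} have treated iterated $\Pi^1_1$-comprehension in a similar way (see also~\cite{rathjen-wop}), and a further characterization of $\Pi^1_1$-comprehension appears in~\cite{afw}. For the theories in the present paper, the known ordinal analyses are far more involved~\cite{rathjen-pi12,arai}. Patterns of order two have been studied by Carlson~\cite{carlson-two} and G.~Wilken~\cite{wilken}. From Carlson's work we take the notion of covering and the idea of generating a structure from a finite pattern. Our copying axiom resembles the reflection property of stable ordinals that R.~Hunter~\cite{hunter} uses to show that the Bashicu matrix system is well founded. The link between finite chains of models and reflection is due to L.~Pacheco and K.~Yokoyama~\cite{pacheco-yokoyama}. By their Theorem~1, the statements~(i) to~(iii) of Theorem~\ref{thm:full} are also equivalent to the determinacy of all finite differences of $\Sigma^0_3$-sets.

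The heart of the paper is Section~\ref{sect:skolem}, where we construct a well order with Skolem functions for all $\Sigma_n$-formulas, including those that mention the Skolem functions themselves. If no such structure exists, the search trees for it form a dilator. This use of J.-Y.~Girard's $\beta$-completeness follows~\cite{freund-wop}. We then show that a resemblance system allows the search to continue for ever. When asked for a witness, we first guess that none exists, and we store the current position. If a witness turns up later, the copying axiom moves it below the relevant bound, and we resume the stored position. The idea of default answers with backtracking comes from Hilbert's substitution method and from work of T.~Coquand, S.~Berardi and M.~Bezem~\cite{coquand,bbc}. In Section~\ref{sect:sets} we turn the Skolem functions into $\Sigma_{n-1}$-elementary chains of admissible sets. Section~\ref{sect:upper} shows that this loss of one quantifier is unavoidable, by building systems of order~$n$ from such chains. The theorems above are deduced in Section~\ref{sect:main}.

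\section{Patterns and resemblance systems}\label{sect:systems}

Unless we say otherwise, we argue in $\atr$, with axiom beta and the axiom of countability (see~\cite[Section~VII.3]{simpson}). This theory proves that primitive recursive set functions are total. Admissible sets are assumed to contain~$\omega$. If an admissible set contains a well order, it also contains its collapse onto an ordinal~\cite[Theorem~4.6]{jaeger}.

A \emph{dilator}~\cite{girard} is an endofunctor~$D$ of linear orders that has finite supports and preserves well foundedness. It is determined by its restriction to finite orders, and can thus be coded by a subset of~$\mathbb N$. As in~\cite[Section~2]{freund-patterns}, we view the elements of $D(Z)$ as terms $t=(\sigma;\gamma_0,\dots,\gamma_{m-1})$ with support $\supp(t)=\{\gamma_0<\dots<\gamma_{m-1}\}\subseteq Z$. A strictly increasing map~$\pi$ acts on terms by substitution, and this action preserves the order between terms. For $\mu\in Z$ we write $D(\mu)$ for the set of terms with support below~$\mu$.

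The letter~$E$ is reserved for normal dilators, and $E(\alpha)$ denotes an ordinal. We need the following facts from~\cite{freund-patterns} (see Propositions~2.11 and~3.3 and Lemma~3.5(f), with their proofs).
\begin{enumerate}[label=(F\arabic*)]
\item The function $\alpha\mapsto E(\alpha)$ is normal. The relation $\simeq$ is a bijection between ordinals and terms, and $\gamma<E(\alpha)$ holds precisely when the term for~$\gamma$ has support below~$\alpha$. The equation $E(\gamma)=\gamma$ is expressed by an atomic formula.
\item For each dilator $D$ there is a normal dilator $E=\Sigma D$ with order isomorphisms $\xi_\mu$ from $D(\mu)$ onto the open interval $(E(\mu),E(\mu+1))$. For $t=(\sigma;\vec\gamma)$ we have $\xi_\mu(t)\simeq(\sigma^+;\vec\gamma,\mu)$, where the constructor~$\sigma^+$ depends on the constructor~$\sigma$ only.
\end{enumerate}
Below any bound, clause~(\ref{eq:patterns}) is a primitive recursion with the representations as a parameter. Our arguments about $\leq^E_n$ remain valid if the symbols $\leq^E_j$ with $j>n$ are deleted from the language. We agree that $\leq^E_0$ is~$\leq$. A set is \emph{unbounded} below~$\alpha$ if each $\delta<\alpha$ is strictly smaller than one of its members below~$\alpha$.

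\begin{lemma}\label{lem:marks}
Put $C_i(\delta)=\{\gamma\,|\,\gamma<^E_i\delta\}$. If we have $\alpha<^E_j\beta$ and $i<j<\omega$, then $C_i(\alpha)$ is unbounded below~$\alpha$, and some $\Pi_i$-formula $\rho_i$ defines $C_i(\delta)$ in~$\delta$ for both $\delta=\alpha$ and $\delta=\beta$.
\end{lemma}
\begin{proof}
We use induction on~$i$, starting with a trivially true formula~$\rho_0$. Assume that $\rho_i$ is given. For $\gamma<\alpha$, the ordinal $\alpha$ witnesses $\exists x>\gamma\,\rho_i(x)$ in~$\beta$. This $\Sigma_{i+1}$-formula must then hold in~$\alpha$, so that $C_i(\alpha)$ is unbounded. Now let $i+1<j$. The $\Pi_{i+2}$-sentence $\forall y\exists x>y\,\rho_i(x)$ passes from $\alpha$ to~$\beta$, so that $C_i(\beta)$ is unbounded as well. We put
\[
\rho_{i+1}(x)\;:\equiv\;\forall w\,(x<w\land\rho_i(w)\to x\leq^E_{i+1}w).
\]
This is correct in $\delta\in\{\alpha,\beta\}$. Indeed, $\gamma<^E_{i+1}\delta$ and $\gamma<w<^E_i\delta$ entail $\gamma<^E_{i+1}w$. Conversely, $\rho_{i+1}(\gamma)$ yields $\gamma<^E_i\delta$ by transitivity. A $\Sigma_{i+1}$-statement about elements of~$\gamma$ that holds in~$\delta$ will hold in all large $w\in C_i(\delta)$, and hence in~$\gamma$.
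\end{proof}

Fix a dilator $D$ and an order $1\leq n\leq\omega$. A \emph{diagram} consists of a linear order, whose elements we call points, and a set of \emph{facts}. These have the form $\alpha<_j\beta$ with $\alpha<\beta$ and $1\leq j\leq n$, or the form $H(\mu,t)$ with $t\in D(\mu)$. We read $<_0$ as~$<$. A \emph{subdiagram} consists of some of the points and some of the facts about them. A \emph{covering} is a strictly increasing map between diagrams that sends facts to facts.

\begin{definition}\label{def:system}
A \emph{resemblance system} of order $n$ for $D$ (or just a system) is a well ordered diagram with the following properties.
\begin{enumerate}[label=(R\arabic*)]
\item Each relation $<_j$ is transitive and contained in $<_i$ for $i<j$.
\item Let $\alpha<_j\beta$ with $1\leq j<\omega$, and let $\Delta$ be a finite subdiagram below~$\beta$. Then there is a covering $\pi$ of $\Delta$ with values below~$\alpha$, which fixes the points below~$\alpha$, such that $\gamma<_i\beta$ implies $\pi\gamma<_i\alpha$ for $\gamma\in\Delta$ and $i<j$.
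\item Assume $H(\mu,t)$ and $s<t$ in $D(\mu)$, and let $Y$ be a finite set of points below~$\mu$. Then there is a point $\mu'<\mu$ above $Y$ with $H(\mu',s)$, such that $\gamma<_j\mu$ implies $\gamma<_j\mu'$ for all $\gamma\in Y$ and all~$j$.
\end{enumerate}
A point $\mu$ is \emph{full} if $H(\mu,t)$ holds for all $t\in D(\mu)$. The system is \emph{saturated} if $\{\gamma\,|\,\gamma<_n\mu\}$ is unbounded below~$\mu$ whenever some fact $H(\mu,t)$ holds.
\end{definition}

For transitive sets, $A\prec_mB$ means that $A$ is an element and a $\Sigma_m$-elementary substructure of~$B$, in the sense of the L\'evy hierarchy. Besides the principles $\Sys(n,k)$ from the introduction, we consider the following:
\begin{itemize}[label={--}]
\item $\Sys(n,\omega)$ is statement~(i) of Theorem~\ref{thm:models},
\item $\Pat(n,k)$ says that each normal dilator $E$ admits a $<^E_n$-chain of $k$ ordinals,
\item $\Ch(m,k)$ says that each set lies in the first member of a $\prec_m$-chain $(A_i)_{i<k}$ of admissible sets.
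\end{itemize}
In these expressions, $\omega-1$ and $\omega+c$ are to be read as~$\omega$.

\begin{proposition}\label{prop:patterns}
For $1\leq n\leq\omega$ and $1\leq k<\omega$ we have
\[
\Ch(n,k)\Rightarrow\Pat(n,k)\qquad\text{and}\qquad\Pat(n,k+2)\Rightarrow\Sys(n,k).
\]
\end{proposition}
\begin{proof}
In an admissible set $A\ni E$, the representations of ordinals are $\Sigma_1$-definable, since $A$ contains the required collapses. By $\Sigma$-recursion, the $\mathcal L_E$-structure on the height of~$A$ has a $\Delta_1$-definition that does not depend on~$A$ (cf.~\cite[Proposition~4.6]{freund-patterns}). So the heights of a $\prec_n$-chain form a $<^E_n$-chain.

For the second implication, let $D$ be given, put $E=\Sigma D$, and consider a chain $\alpha_1<^E_n\dots<^E_n\alpha_{k+2}$. Note that $\alpha<^E_1\beta$ entails $E(\alpha)=\alpha$. Otherwise the term for~$\alpha$ would have support below~$\alpha$, and by elementarity it would also represent a smaller ordinal. As points we take the fixed points $\gamma\leq\alpha_k$ of~$E$. We let $<_j$ be $<^E_j$ and put
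\[
H(\mu,t)\quad:\Leftrightarrow\quad\mu\leq^E_1\xi_\mu(t).
\]
Recall that $\alpha\leq^E_1\beta$ and $\alpha\leq\gamma\leq\beta$ imply $\alpha\leq^E_1\gamma$. In view of $E(\alpha_k+1)\leq E(\alpha_{k+1})=\alpha_{k+1}$, the point $\alpha_k$ is full. Property~(R1) is clear.

By~(F2), a fact $H(\mu,t)$ is expressed by an existential formula in $\mu$ and $\supp(t)$, with unique witness $\xi_\mu(t)$. In the situation of~(R2), these witnesses lie below $E(\beta)=\beta$. Consider the conjunction which describes the order and the facts of~$\Delta$, says that its points are fixed by~$E$, and includes $\rho_i(\gamma)$ whenever we have $\gamma<_i\beta$ and $i<j$. Quantify existentially over the points that are not below~$\alpha$. The resulting $\Sigma_j$-statement holds in $\beta$ and hence in~$\alpha$. Its witnesses define~$\pi$, by Lemma~\ref{lem:marks}.

In the situation of~(R3) we have $\mu<\xi_\mu(s)<\xi_\mu(t)$ and thus $H(\mu,s)$. For each $\gamma\in Y$ there is a largest $j(\gamma)\leq n$ with $\gamma<_{j(\gamma)}\mu$. So $\mu$ witnesses, in the structure $\xi_\mu(t)$, that some fixed point $x$ satisfies $H(x,s)$ and $\gamma<_{j(\gamma)}x$ for all $\gamma\in Y$. Due to $\mu\leq^E_1\xi_\mu(t)$ there is a witness below~$\mu$.
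\end{proof}

\section{From resemblance systems to Skolem functions}\label{sect:skolem}

In this section we fix $2\leq n\leq\omega$ and $1\leq k\leq\omega$. The \emph{expressions} over a linear order~$Z$ are generated from the natural numbers and the points of~$Z$ (which we keep disjoint) by forming ordered pairs. Write $U(Z)$ for the set of expressions, and $U(\gamma)$ for the set of those whose points lie below $\gamma\in Z$. A relation between expressions, defined for all~$Z$, is \emph{invariant} if its truth value is unchanged when a strictly increasing map is applied to the points in its arguments. Such a relation is determined by its restriction to finite orders, which is a set.

A \emph{signature} consists of a language and a list of formulas. The language has symbols for countably many invariant relations, symbols $(\cdot)_0$ and $(\cdot)_1$ for the projections (with value~$0$ on non-pairs), and for each $e\in\mathbb N$ a binary relation symbol $G_e$ and a binary function symbol~$F_e$. Formulas are prenex with alternating single quantifiers, whose number is the \emph{level}. Negation is given by de Morgan's rules, so that $\neg\neg\varphi$ is~$\varphi$. The list assigns to each~$e$ a formula
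\[
\varphi_e(x)\equiv\exists y\,\psi_e(x,y)
\]
of finite level $j(e)$, where $2\leq j(e)\leq n$. There is no restriction on the symbols that occur in~$\varphi_e$. A \emph{sentence} results from a formula when expressions are substituted for its free variables.

A \emph{cell} is a triple $c=(e,\gamma,a)$ with $\gamma\in Z$ and $a\in U(\gamma)$. We call $\gamma$ its \emph{base}. A \emph{valuation} is a partial function~$v$ on cells with $v(e,\gamma,a)\in U(\gamma)\cup\{\bot\}$. By $v\res\gamma$ we denote its restriction to cells with base below~$\gamma$. A total valuation turns $U(Z)$ into a structure~$\M$. Here $G_e(\gamma,a)$ holds when $(e,\gamma,a)$ is a cell with value other than~$\bot$. In this case $F_e(\gamma,a)$ is that value, and in all other cases it is~$0$. A quantifier-free sentence is true (or false) \emph{under} a partial valuation if all cells that are needed for its evaluation have a value, and the result is `true' (or `false'). If its parameters lie in $U(\gamma)$, this depends on $v\res\gamma$ only.

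The \emph{assertion} made by a value $b$ for the cell $(e,\gamma,a)$ is the sentence $\psi_e(a,b)$ if $b\neq\bot$, and the sentence $\neg\varphi_e(a)$ if $b=\bot$. We call $\kappa$ a \emph{Skolem point} of $\M$ if the assertions for all cells with base $\kappa$ hold in~$\M$.

\begin{theorem}\label{thm:skolem}
Assume $\Sys(n,k+2)$. For any signature there is a total valuation over some ordinal that has an increasing sequence of $k$ Skolem points.
\end{theorem}

The proof occupies the rest of this section. We first define the search tree $S(Z)$. Its nodes, called \emph{positions}, are finite sequences of answers to tasks. A position~$p$ determines a finite set of points (those that occur in it), some of which are \emph{marked}. It also determines a finite valuation $v_p$ and a finite set of sentences, called its \emph{claims}. At the root all these are empty. The following tasks are \emph{open} at~$p$, unless they have been answered in~$p$:
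\begin{enumerate}[label=(\alph*)]
\item A number $i<k$. An answer is any point above all points of~$p$. It becomes marked.
\item A cell over the points of~$p$. An answer is any possible value over~$Z$, and it is added to the valuation. If the base is marked, the corresponding assertion becomes a claim, which we call a \emph{cell claim}.
\item A sentence $\chi(b)$, where $\forall y\,\chi(y)$ is a claim and $b$ is an expression over the points of~$p$, provided that $\chi(b)$ has positive level or is false under~$v_p$. If $\chi(b)$ has the form $\exists z\,\chi'(z)$, then any $d\in U(Z)$ is an answer, and $\chi'(d)$ becomes a claim. If $\chi(b)$ is quantifier-free, there is no answer.
\end{enumerate}
Number the points of $p$ in the order of their first occurrence. This gives G\"odel numbers to the tasks, which do not change when $p$ is extended. \emph{The task of~$p$} is the open task with least number, except that tasks of type~(a) take precedence if $k$ is finite. The immediate successors of~$p$ are given by those answers to its task after which no quantifier-free claim is false under the valuation.

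\begin{lemma}\label{lem:branch}
If $S(\theta)$ has an infinite branch for some ordinal $\theta$, then the conclusion of Theorem~\ref{thm:skolem} holds.
\end{lemma}
\begin{proof}
Let $Z\subseteq\theta$ consist of the points on the branch. An open task stays open until it is answered, and only finitely many tasks can take precedence over it. So each task that becomes open is answered. In particular there are $k$ marked points, and the union of the valuations is total over~$Z$. We show that all claims hold in the resulting structure, by induction on their level. A false quantifier-free claim would be false under some~$v_p$, which is excluded. A false instance of a claim of level one would become an open task without an answer. For a claim of level $j\geq2$, each instance is witnessed by a claim of level $j-2$. Hence the marked points are Skolem points. Finally, replace $Z$ by its order type.
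\end{proof}

Towards a contradiction, assume that all trees $S(\theta)$ are well founded. The shape of an expression results when each point is replaced by its rank among the points that occur. We order expressions by the G\"odel numbers of their shapes, and those of equal shape lexicographically by their points. The answer $\bot$ is put first. This order is invariant, and well founded over any well order. Give $S(Z)$ the induced Kleene-Brouwer order. Whether a sequence is a position depends on the relative order of its own points only. Therefore the lexicographic product
\[
D(Z):=S(Z)\times\{0,1\}
\]
is a dilator, in which the support of $(p,\varepsilon)$ consists of the points of~$p$. If $q$ properly extends~$p$, we have
\begin{equation}\label{eq:descent}
(q,1)<(p,0)<(p,1).
\end{equation}
Fix a system for $D$ as provided by $\Sys(n,k+2)$. From now on, all points belong to this system and all valuations are finite.

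A \emph{thread} is a triple $T=(p,\lambda,\mu)$ such that the points of the position $p$ lie below~$\lambda$, we have $\lambda<_n\mu$ and $\kappa<_n\mu$ for all marked~$\kappa$, and $H(\mu,(p,\varepsilon))$ holds for some~$\varepsilon$. If $k$ is finite, we also demand that $p$ has $k$ marked points. The thread is \emph{active} if one can take $\varepsilon=1$. Its \emph{height} is $\mu$ and its task is that of~$p$.

\begin{definition}\label{def:state}
The following notions are defined by recursion on the height of a thread $T=(p,\lambda,\mu)$. A valuation $v$ \emph{supports} $T$ if we have $v_p\subseteq v$, all quantifier-free claims of $p$ are true under~$v$, and each claim $\chi$ of level $j\geq1$ that is not a cell claim has a \emph{defender}. By this we mean a thread $(p',\lambda',\mu')$ with task~$\neg\chi$ that is supported by~$v$ and satisfies
\[
\mu'<\lambda\quad\text{and}\quad\lambda'<_j\mu.
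\]
The pair $(v,T)$ is a \emph{state} if $v$ supports~$T$, all points of $v$ lie below~$\mu$, and each cell $c=(e,\gamma,a)\in\dom(v)$ has a \emph{certificate}, in the following sense.
\begin{itemize}[label={--}]
\item If $v(c)=b\neq\bot$, a certificate is a thread $(p',\lambda',\mu')$ with task $\neg\psi_e(a,b)$ that is supported by $v$ and satisfies $\mu'<\gamma$ and $\lambda'<_{j(e)-1}\gamma$.
\item If $v(c)=\bot$, a certificate is a state $(v',T')$ such that $T'$ has task~$c$ and height below~$\mu$, with $c\notin\dom(v')$ and $v'\res\gamma\subseteq v$.
\end{itemize}
\end{definition}

So the defender of a universal claim is a thread that could make a step if it was given a counterexample. A \emph{pre-state} is a pair $(v,(p,\lambda,\mu))$ that satisfies all conditions on a state, except perhaps for the fact $H(\mu,(p,\varepsilon))$.

\begin{lemma}\label{lem:states}
\begin{enumerate}[label=(\alph*)]
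\item If $v$ supports $(p,\lambda,\mu)$, then so does any valuation that extends $v\res\lambda$. Certificates remain valid when $v$ is extended.
\item For each state $(v,T)$ of height $\mu$ there is a finite subdiagram $\Delta$, with largest point~$\mu$, such that $(\pi v,\pi T)$ is defined and a state for any covering $\pi$ of~$\Delta$ into the system. The task of $\pi T$ is the image of the task of~$T$.
\item Let $(v,(p,\lambda,\mu))$ be a pre-state, and assume $H(\mu,t)$ with $(p,\varepsilon)<t$. Then there is a $\mu^*<\mu$ with $H(\mu^*,(p,\varepsilon))$ such that $(v,(p,\lambda,\mu^*))$ is a state.
\end{enumerate}
\end{lemma}
\begin{proof}
Part~(a) follows by induction on the height, since $p$ and its defenders lie below~$\lambda$. For~(b), choose defenders and certificates hereditarily. By induction on the height, finitely many suffice. Let $\Delta$ consist of their points and those of $(v,T)$, together with the facts that the definitions demand. All other conditions are preserved by strictly increasing maps. For~(c), note that the conditions on~$\mu$ in a pre-state have the form $\gamma<_j\mu$ with $j\geq0$, for finitely many points~$\gamma$. Apply~(R3) to the set of these points.
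\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:skolem}]
There is a state with empty valuation and an active thread. For finite~$k$, write the given chain as $\kappa_0,\dots,\kappa_{k-1},\lambda,\mu$, and let the position mark the points~$\kappa_i$. For $k=\omega$, take the empty position, a full point~$\mu$ and some $\lambda<_n\mu$. The latter exists by~(R3) and saturation.

Choose a state $(v,T)$ in which $T=(p,\lambda,\mu)$ is active and $\mu$ is minimal. By~(\ref{eq:descent}) and Lemma~\ref{lem:states}(c), we reach a contradiction once we have the following:
\begin{itemize}
\item[$(*)$] a thread $(p',\lambda',\mu')$ with $\mu'\leq\mu$, and a pre-state $(w,(q,\lambda'',\mu'))$ in which $q$ extends $p'$ by one answer.
\end{itemize}
Here $q$ is automatically a position, because its quantifier-free claims are true under $w\supseteq v_q$. As $T$ is active, Lemma~\ref{lem:states}(c) with $\varepsilon=0$ provides a state $(v,T^*)$ with $T^*=(p,\lambda,\mu^*)$ and $\mu^*<\mu$. Let $\Delta$ be a finite subdiagram for this state, as in part~(b) of the lemma. It lies below~$\mu$. We distinguish cases according to the task of~$p$.

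\emph{Case 1: the task is a number.} Then we have $k=\omega$. Let $q$ give the answer~$\lambda$. Saturation yields a point $\lambda''>\lambda$ with $\lambda''<_n\mu$. Now $T$ and $(v,(q,\lambda'',\mu))$ satisfy~$(*)$.

\emph{Case 2: the task is a cell $c$.} If we have $c\in\dom(v)$, put $w=v$. Otherwise put $w=v\cup\{c\mapsto\bot\}$, and observe that $(v,T^*)$ is a certificate for the new value. Let $q$ give the answer $w(c)$. At most one claim is added, and it is a cell claim of positive level. So $T$ and $(w,(q,\lambda,\mu))$ satisfy~$(*)$.

In the remaining cases, the task is an instance $\chi(b)$ of a claim $\forall y\,\chi(y)$. Write $j$ for the level of this claim.

\emph{Case 3: the claim has a defender $T'=(p',\lambda',\mu')$.} This covers cell claims that come from a value other than~$\bot$. Indeed, the base $\gamma$ of such a cell is marked, so that $\gamma<\lambda$ and $\gamma<_n\mu$ turn its certificate into a defender.

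Apply (R2) to $\lambda'<_j\mu$ and~$\Delta$. Due to $\lambda<_{j-1}\mu$, we get a state $(\pi v,\pi T^*)$ with
\[
\pi\mu^*<\lambda'\quad\text{and}\quad\pi\lambda<_{j-1}\lambda'<_n\mu'.
\]
Since $\pi$ fixes the points below~$\lambda'$, we have $v\res\lambda'\subseteq\pi v$. Hence $\pi v$ supports~$T'$. The task of $T'$ is $\exists y\,\neg\chi(y)$. Its parameters lie below~$\lambda'$, so that $\pi T^*$ has task $\chi(\pi b)$. Let $q$ extend $p'$ by the answer $\pi b\in U(\lambda')$, which adds the claim $\neg\chi(\pi b)$ of level~$j-1$. For $j>1$, this claim is defended by $\pi T^*$. For $j=1$ it is true under~$\pi v$, because $\chi(b)$ is false under $v_p\subseteq v$. The cells of $\pi v$ keep their certificates from the state $(\pi v,\pi T^*)$. Thus $T'$ and $(\pi v,(q,\lambda',\mu'))$ satisfy~$(*)$.

\emph{Case 4: the claim is $\neg\varphi_e(a)$, for a cell $c=(e,\gamma,a)$ with marked base and $v(c)=\bot$.} Here we have $j=j(e)$, and the task is $\neg\psi_e(a,b)$. Let $(v',T')$ with $T'=(p',\lambda',\mu')$ be a certificate for~$c$. We have $\gamma<\lambda'$, as $c$ is the task of~$p'$. Apply (R2) to $\gamma<_j\mu$ and~$\Delta$. This gives a state $(\pi v,\pi T^*)$ with
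\[
\pi\mu^*<\gamma\quad\text{and}\quad\pi\lambda<_{j-1}\gamma.
\]
Its task is $\neg\psi_e(a,\pi b)$, since $\pi$ fixes $a\in U(\gamma)$. Put
\[
w:=\pi v\cup v'\cup\{c\mapsto\pi b\}.
\]
All cells of $\pi v$ have base below~$\gamma$, and we have $v'\res\gamma\subseteq v\res\gamma\subseteq\pi v$. Together with $c\notin\dom(v')$ and $\pi b\in U(\gamma)$, this shows that $w$ is a valuation. It supports~$T'$, and its points lie below~$\mu'$. The cells of $\pi v$ and $v'$ keep their certificates, while $\pi T^*$ is a certificate for~$c$. Let $q$ extend $p'$ by the answer~$\pi b$. This adds at most a cell claim of positive level. So $T'$ and $(w,(q,\lambda',\mu'))$ satisfy~$(*)$.

In each case we have a contradiction. Hence some tree $S(\theta)$ is ill founded, and Lemma~\ref{lem:branch} applies.
\end{proof}

\section{From Skolem functions to admissible sets}\label{sect:sets}

Let $u\ni\omega$ be a transitive set with a fixed enumeration, and consider the constructible hierarchy that starts with $L_0(u)=u$. We describe it by a ramified language, as is customary in proof theory (cf.~the functorial version in~\cite[Section~3]{freund-wop}).

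The \emph{set terms} over a linear order are the constants for elements of~$u$, which have stage~$-1$, and the triples $[\alpha,\vartheta,\vec r\,]$ of stage~$\alpha$, where $\vartheta$ is an $\in$-formula and $\vec r$ consists of set terms of stage below~$\alpha$. Over an ordinal, such a triple denotes $\{y\in L_\alpha(u)\,|\,L_\alpha(u)\vDash\vartheta(y,\vec r\,)\}$. We code set terms as expressions. Those in $U(\alpha)$ denote precisely the elements of $L_\alpha(u)$. \emph{Ramified sentences} are built from $s\in t$ and $s=t$ by $\neg$, $\lor$ and quantifiers $\exists^\alpha y$ that range over the set terms in $U(\alpha)$. They are also coded as expressions. Write $\vartheta^\alpha$ for the result of restricting all quantifiers of $\vartheta$ in this way. Each atomic sentence~$A$ in which the larger stage is a point~$\alpha$ is equivalent to a sentence~$A'$, as follows:
\begin{enumerate}[label=(\arabic*)]
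\item if $A$ is $s\in[\alpha,\vartheta,\vec r\,]$ and $s$ has smaller stage, then $A'$ is $\vartheta^\alpha(s,\vec r\,)$,
\item if $A$ is $s=t$, then $A'$ is $\forall^\alpha y\,(y\in s\leftrightarrow y\in t)$,
\item if $A$ is $s\in t$ and $s$ has stage $\alpha$, then $A'$ is $\exists^\alpha y\,(y\in t\land y=s)$.
\end{enumerate}
We define an invariant relation $Q$. It relates $\neg A$ to~$A$, a disjunction to the negations of its two parts, and an existential sentence to the negations of its instances. An atomic sentence as above is related to~$\neg A'$. A true atomic sentence about two constants is related to $\emptyset\in\emptyset$. There are no other pairs. Let us agree that expressions other than ramified sentences are false. Over an ordinal we then have
\begin{equation}\label{eq:kernel}
A\text{ is true}\quad\Leftrightarrow\quad\text{some $B$ with $Q(A,B)$ is false}.
\end{equation}
Also, $Q(A,B)$ and $A\in U(\kappa)$ imply $B\in U(\kappa)$. Finally, there is no infinite $Q$-path over an ordinal. Indeed, a path leads from any sentence to an atomic one in finitely many steps. From one atomic sentence to the next, the larger stage decreases, or it stays the same and the number of the relevant clause decreases.

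We now specify a signature. Its invariant relations are~$Q$, the relations `$x$ is a set term' and `$y$ is a point with $x\in U(y)$', and for each $\Delta_0$-formula $\vartheta$ the relation $R_\vartheta(\vec s,A)$, which says that $A$ is $\vartheta^\alpha(\vec s\,)$ for some $\alpha$ with $\vec s\in U(\alpha)$. Let `$g$ is sound' be the universal closure, with respect to $A$ and~$B$, of the conjunction of
\begin{gather*}
G_0(g,A)\to Q\bigl(A,(F_0(g,A))_0\bigr)\land G_1\bigl(g,(F_0(g,A))_0\bigr),\\
G_1(g,A)\land Q(A,B)\to G_0(g,B).
\end{gather*}
Using projections to contract quantifiers, we obtain two formulas of level two:
\begin{align*}
\varphi_0(A)&\;:\equiv\;\exists\langle B,g\rangle\,[\,g\text{ is sound}\land Q(A,B)\land G_1(g,B)\,],\\
\varphi_1(A)&\;:\equiv\;\exists g\,[\,g\text{ is sound}\land\forall B\,(Q(A,B)\to G_0(g,B))\,].
\end{align*}
Let $\varphi_2,\varphi_3,\dots$ list all formulas in one free variable that begin with an existential quantifier and have level between $2$ and~$n$.

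\begin{lemma}\label{lem:truth}
Let $\kappa$ be a Skolem point of a structure $\M$ over an ordinal. For $A\in U(\kappa)$, we have $\M\vDash\varphi_0(A)$ precisely if $A$ is true, and $\M\vDash\varphi_1(A)$ precisely if $A$ is false.
\end{lemma}
\begin{proof}
Let $g$ be sound. By induction along~$Q$ and~(\ref{eq:kernel}), $G_0(g,A)$ implies that $A$ is true, while $G_1(g,A)$ implies that $A$ is false. It follows that $\varphi_0$ implies truth and $\varphi_1$ implies falsity. Note also that $G_i(g,A)$ entails $\varphi_i(A)$, with $g$ as a witness.

Since $\kappa$ is a Skolem point, $G_i(\kappa,A)$ is equivalent to the conjunction of $A\in U(\kappa)$ and $\varphi_i(A)$. We deduce that $\kappa$ is sound. If $G_0(\kappa,A)$ holds, the components $B$ and $g$ of $F_0(\kappa,A)$ witness $\varphi_0(A)$. This gives $Q(A,B)$ and $\varphi_1(B)$, hence $G_1(\kappa,B)$. If $G_1(\kappa,A)$ and $Q(A,B)$ hold, a witness for $\varphi_1(A)$ yields $\varphi_0(B)$, hence $G_0(\kappa,B)$. The remaining implications now follow by induction along~$Q$, with $g=\kappa$ as the witness.
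\end{proof}

\begin{theorem}\label{thm:lower}
For $2\leq n\leq\omega$ and $1\leq k\leq\omega$, the principle $\Sys(n,k+3)$ implies $\Ch(n-1,k)$.
\end{theorem}
\begin{proof}
Choose $u$ so that it contains the given set. Theorem~\ref{thm:skolem} provides a structure~$\M$ for our signature with $k+1$ Skolem points. For each such point~$\kappa$, the set $U(\kappa)$ is the universe of a substructure~$\M_\kappa$. It is $\Sigma_n$-elementary by the Tarski-Vaught test, as several parameters can be combined into one. In particular $\kappa$ is a limit, because each $a\in U(\kappa)$ lies in $U(\alpha)$ for some point~$\alpha$ of~$\M_\kappa$.

Let $\vartheta$ be a $\Delta_0$-formula, and let $\vec s$ be set terms in $U(\kappa)$. By Lemma~\ref{lem:truth}, the values of $\vec s$ satisfy $\vartheta$ precisely if either one of the formulas
\[
\exists A\,(R_\vartheta(\vec s,A)\land\varphi_0(A))\qquad\text{and}\qquad\forall A\,(R_\vartheta(\vec s,A)\to\neg\varphi_1(A))
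\]
holds in $\M_\kappa$. These are $\Sigma_2$ and $\Pi_2$, respectively. Given a $\Sigma_m$-formula of set theory with $m\geq1$, let its unbounded quantifiers range over set terms, and replace its matrix by the formula that matches the innermost quantifier. This translates it into a $\Sigma_{m+1}$-formula about~$\M_\kappa$, which does not depend on~$\kappa$. For Skolem points $\kappa<\kappa'$ we thus get $L_\kappa(u)\prec_{n-1}L_{\kappa'}(u)$. It follows that $L_\kappa(u)$ is admissible: each instance of $\Delta_0$-collection has the witness $L_\kappa(u)$ in $L_{\kappa'}(u)$, and the other axioms hold at any limit stage.
\end{proof}

\section{From admissible sets to resemblance systems}\label{sect:upper}

Let $2\leq n<\omega$ and $1\leq k\leq\omega$, and fix a dilator $D$ with code $x\subseteq\mathbb N$. In case $k=\omega$, all systems in this section are required to be saturated. Proposition~\ref{prop:patterns} produces systems from $\Sigma_n$-elementary chains. To save one quantifier, we show that admissibility is enough for the copying axiom at order one.

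A system $S'$ \emph{end extends} $S$ if the latter is an initial segment of $S'$ and inherits all facts about its points. Consider a finite diagram~$\Delta$ that consists of some points of~$S$, called parameters, followed by some further points. We say that $S'$ \emph{realizes $\Delta$ over}~$S$ if a covering of $\Delta$ into~$S'$ fixes the parameters and sends the other points above~$S$.

\begin{lemma}\label{lem:effective}
Let $S$ be a system on a successor ordinal, and let $A$ be an admissible set that contains $x$, $S$ and an enumeration of the points of~$S$. If some end extension $S^*$ realizes $\Delta$ over~$S$, then so does an end extension $S'\in A$ on an ordinal.
\end{lemma}
\begin{proof}
Without reference to $S^*$, we build diagrams $P_0\subseteq P_1\subseteq\dots$, each of which has finitely many \emph{new} points above~$S$. After each step we close the facts under~(R1). To obtain $P_0$, adjoin $\Delta$ to~$S$. Each further step treats one requirement in the current diagram, in one of the following ways.
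\begin{itemize}[label={--}]
\item Given $\alpha<_j\beta$ with $\alpha$ new and a finite subdiagram $\Gamma$ below~$\beta$, insert copies $\pi\gamma$ of the points $\gamma\geq\alpha$ of $\Gamma$ immediately below~$\alpha$. Put $\pi\gamma=\gamma$ for $\gamma<\alpha$. Add the images of the facts of~$\Gamma$. Also add $\pi\gamma<_i\alpha$ whenever we have $\gamma\in\Gamma$ and $\gamma<_i\beta$ with $1\leq i<j$.
\item Given $H(\mu,t)$ with $\mu$ new, and $s$ and $Y$ as in~(R3), insert a point $\mu'$ immediately below~$\mu$. Add $H(\mu',s)$, and add $\gamma<_j\mu'$ whenever we have $\gamma\in Y$ and $\gamma<_j\mu$.
\item In case $k=\omega$, given $H(\mu,t)$ with $\mu$ new, insert a point $\gamma$ immediately below~$\mu$, and add $\gamma<_n\mu$.
\end{itemize}
Using $x$ and the enumeration of~$S$, we arrange that each requirement that ever arises is treated infinitely often. The union $P$ lies in~$A$, by $\Sigma$-recursion along~$\omega$. No facts about $S$ alone are added.

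Outside of $A$, we construct coverings $f_l:P_l\to S^*$ that extend each other and fix~$S$. The assumption provides~$f_0$. Suppose that the next step inserts points immediately below~$\delta$. As $S$ has a largest point, $\delta$ has an immediate predecessor $\delta^-$ in~$P_l$. Apply (R2), (R3) or saturation in~$S^*$ to the image of the requirement, enlarged by the point $f_l(\delta^-)$. This yields images for the inserted points, strictly between $f_l(\delta^-)$ and $f_l(\delta)$, that satisfy the added facts. Closing under (R1) does no harm, as $S^*$ satisfies~(R1). The union $f:P\to S^*$ shows that $P$ is well ordered.

Properties (R2), (R3) and saturation hold at new points by construction. Here we use that the finitely many facts $\gamma<_i\beta$ or $\gamma<_j\mu$ that matter for a given requirement are present from some step on. At points of~$S$, property (R3) and saturation are inherited. To verify (R2) for $\alpha<_j\beta$ with $\alpha\in S$, apply it in $S^*$ to $\alpha<_jf(\beta)$ and the image of the given subdiagram, and compose the resulting covering with~$f$. So $P$ is a system. Its collapse onto an ordinal lies in~$A$.
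\end{proof}

Call an ordinal $\alpha$ \emph{strong} if $L_\alpha[x]$ is admissible and each of its elements is countable in some admissible $L_\delta[x]$ with $\delta<\alpha$.

\begin{lemma}\label{lem:strong}
Given $\Ch(n-1,k+1)$, there are strong ordinals $\alpha_i$ for $i<k$ such that the sets $L_{\alpha_i}[x]$ form a $\prec_{n-1}$-chain. For $k=\omega$ their supremum is strong as well.
\end{lemma}
\begin{proof}
Let the $\alpha_i$ be the heights in a chain of $k+1$ admissible sets that contain~$x$, and let $\alpha$ be their supremum. The sets $L_{\alpha_i}[x]$ are admissible, and they form a $\prec_{n-1}$-chain because $L[x]$ is uniformly $\Sigma_1$-definable. The union of an infinite $\prec_1$-chain of admissible sets is admissible, so that $L_\alpha[x]$ is admissible in any case.

We may assume that all sets are countable in $L_\alpha[x]$. Otherwise let $\nu$ be its first uncountable ordinal. By condensation, all sets are countable in $L_\nu[x]$. So the Skolem hull of any ordinal below~$\nu$ in $L_\nu[x]$ is transitive. As it is countable in $L_\alpha[x]$, it equals $L_\gamma[x]$ for some $\gamma<\nu$. We can then replace our chain by a chain of such hulls.

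Now let $a\in L_{\alpha_i}[x]$ with $i<k$. By $\Sigma_1$-elementarity, $a$ is countable in $L_{\alpha_i}[x]$. Hence $L_{\alpha_{i+1}}[x]$ satisfies the $\Sigma_1$-statement that $a$ is countable in some admissible level, and so does $L_{\alpha_i}[x]$. Thus $\alpha_i$ is strong. The claim about the supremum follows.
\end{proof}

\begin{theorem}\label{thm:upper}
For $2\leq n<\omega$ and $1\leq k\leq\omega$, the principle $\Ch(n-1,k+1)$ implies $\Sys(n,k)$.
\end{theorem}
\begin{proof}
Let $\Omega$ be the supremum of the ordinals $\alpha_i$ for $i<k$ from Lemma~\ref{lem:strong}. A \emph{request} is a finite diagram that consists of ordinal parameters followed by formal points. Using the canonical well order of $L[x]$ and G\"odel's pairing function, we list requests in a uniformly $\Sigma_1$-definable way. We can ensure that each request in an admissible $L_\alpha[x]$ is listed at unboundedly many successor ordinals below~$\alpha$. We define diagrams $S_\xi$ on ordinals, for $\xi\leq\Omega+1$. Start with the empty diagram and take unions at limits.

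If $\xi$ is not strong, let $S^+_\xi$ result from $S_\xi$ by adding a largest point and no facts. Consider the first admissible level of $L[x]$ that contains $S^+_\xi$ and an enumeration of its points. Suppose that the request listed at $\xi$ has parameters in $S_\xi$, and that it is realized over $S^+_\xi$ by an end extension on an ordinal that lies in this level. Then $S_{\xi+1}$ is the first such system. Otherwise it is~$S^+_\xi$.

If $\xi$ is strong, the recursion below $\xi$ can be carried out in $L_\xi[x]$, by a $\Sigma_1$-definition that does not depend on~$\xi$. So the points of $S_\xi$ are the ordinals below~$\xi$. To obtain $S_{\xi+1}$, add the point~$\xi$ and put
\[
\gamma<_j\xi\quad:\Leftrightarrow\quad\gamma<\xi\text{ is strong and }L_\gamma[x]\prec_{j-1}L_\xi[x].
\]
Also add $H(\xi,t)$ for all $t\in D(\xi)$. In case $k=\omega$, we add the last facts only if the $<_n$-predecessors of $\xi$ are unbounded below it.

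In $S_{\Omega+1}$ the ordinals $\alpha_i$ form a $<_n$-chain and $\Omega$ is full. It remains to show by induction that each $S_\xi$ is a system. Only the step from a strong ordinal $\beta$ to $\beta+1$ needs an argument. Property~(R1) holds since all $<_j$-predecessors of strong ordinals are strong. Saturation is guaranteed by the construction. We will use the following consequence of Lemma~\ref{lem:effective}:
\begin{itemize}
\item[$(\dagger)$] Let $\alpha\leq\beta$ be strong, and let $\Delta$ be a finite subdiagram of a system that end extends~$S_\alpha$. Then some covering of $\Delta$ into $S_\alpha$ fixes the points below~$\alpha$.
\end{itemize}
To see this, view $\Delta$ as a request whose parameters are its points below~$\alpha$. It is listed at a successor $\xi<\alpha$ above these parameters. The given system realizes it over~$S^+_\xi$. By the lemma, so does~$S_{\xi+1}$.

Property (R2) for $\alpha<_1\beta$ follows when we apply $(\dagger)$ to the system~$S_\beta$. Now let $\alpha<_j\beta$ with $j\geq2$, and let $\Delta$ be given. For $m\geq1$, the statement that $L_\gamma[x]$ is $\Sigma_m$-elementary in the universe is $\Pi_m$. Hence $\gamma<_i\delta$ has a definition over $L_\delta[x]$ that is uniform for strong~$\delta$. It is $\Delta_1$ for $i=1$ and $\Pi_{i-1}$ for $i>1$. Consider the statement that some covering $\pi$ of $\Delta$ into $S_\delta$ fixes the points below~$\alpha$, and satisfies $\pi\gamma<_i\delta$ for the finitely many pairs $(\gamma,i)$ with $\gamma<_i\beta$ and $i<j$. It is $\Sigma_{j-1}$ over $L_\delta[x]$, with parameters in~$L_\alpha[x]$. As it holds for $\delta=\beta$, it holds for $\delta=\alpha$, as required.

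Finally, assume that the facts $H(\beta,t)$ have been added. Let $S^t$ result from $S_{\beta+1}$ when we delete all of them except for the one with the given~$t$. By induction along the well order $D(\beta)$, we show that (R3) holds for $H(\beta,t)$, so that $S^t$ is a system. Consider $s<t$ and a finite $Y\subseteq\beta$. By induction hypothesis, $S^s$ is a system that end extends~$S_\beta$. Let $\Delta$ have the points in $Y\cup\supp(s)\cup\{\beta\}$, the fact $H(\beta,s)$, and all true facts $\gamma<_j\beta$ with $\gamma\in Y$. Apply $(\dagger)$ with $\alpha=\beta$. The image of $\beta$ is the point that (R3) demands.
\end{proof}

\section{Comprehension and reflection}\label{sect:main}

To pass from chains of admissible sets to second order arithmetic, we recall two standard arguments. Let $2\leq n<\omega$.

(A) The union of an infinite $\prec_{n-1}$-chain of models of Kripke-Platek set theory satisfies $\Delta_0$-collection and $\Sigma_{n-1}$-separation, as any instance can be evaluated in a member of the chain. This does not require the models to be well founded. In the presence of these axioms, the nodes of a tree that have an ordinal rank form a set. So each tree on $\mathbb N$ has a branch or a rank function. Thus $\Pi^1_1$-formulas are $\Delta_1$ and $\Sigma^1_n$-formulas are $\Sigma_{n-1}$. Hence the subsets of $\mathbb N$ satisfy $\ca n$, and in the transitive case they form a $\beta$-model.

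(B) We use the following from~\cite[Sections~VII.3 to~VII.7]{simpson}. Provably in $\ca n$, the subsets of $\mathbb N$ that are constructible from a given one form a $\beta$-submodel that satisfies strong $\Sigma^1_n$-dependent choice. The latter is $\Pi^1_4$-conservative over $\ca n$, and it implies that each set lies in a countable coded $\beta_n$-model. The $\beta$-models of $\mathsf{ATR}_0$ correspond to transitive models of $\atr$, in such a way that $\Sigma_{n-1}$-formulas translate into $\Sigma^1_n$-formulas. So a sequence $M_0\in M_1\in\dots$ of $\beta_n$-submodels of a $\beta$-model (or of the universe) gives a $\prec_{n-1}$-chain. All members other than a last one are admissible, as in the proof of Theorem~\ref{thm:lower}.

\begin{proof}[Proof of Theorem~\ref{thm:models}]
By Theorems~\ref{thm:lower} and~\ref{thm:upper}, statement~(i) is equivalent to $\Ch(n-1,\omega)$. Due to~(A), the latter implies~(ii), which implies~(iii). Assume~(iii), and code a given set by $X\subseteq\mathbb N$. By~(B), there is a countable $\beta$-model of strong $\Sigma^1_n$-dependent choice that contains~$X$. From it we pick an infinite sequence $X\in M_0\in M_1\in\dots$ of $\beta_n$-submodels. This yields $\Ch(n-1,\omega)$.
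\end{proof}

The next result is a set-theoretic variant of~\cite[Section~2]{pacheco-yokoyama}. From now on, $k$~ranges over positive integers.

\begin{proposition}\label{prop:reflection}
Over $\atr$ and uniformly in $2\leq n<\omega$, the statement $\forall k\,\Ch(n-1,k)$ is equivalent to $\Pi^1_3$-reflection for $\ca n$. For fixed~$n$, a $\Pi^1_3$-sentence is a theorem of $\ca n$ precisely if it follows from $\Ch(n-1,k)$ for some fixed~$k$.
\end{proposition}
\begin{proof}
In second order arithmetic, $\Ch(n-1,k)$ is a $\Pi^1_3$-formula in $n$ and~$k$. By~(B), each instance has a proof in $\ca n$, which can be found primitive recursively. This yields one direction of both claims.

Conversely, let $\ca n$ prove $\forall X\,\psi(X)$ for a $\Sigma^1_2$-formula~$\psi$. Assume that $\psi(X)$ fails and that we have $\Ch(n-1,k)$ for all~$k$. Let the $\Sigma_1$-formula $\psi^*(X)$ say that there is a witness for $\psi(X)$ together with a rank function on the associated tree. It fails in all transitive sets. By compactness, there is an infinite $\prec_{n-1}$-chain of models of Kripke-Platek set theory, possibly ill founded, in which some common element~$X'$ violates~$\psi^*$. By~(A), the union yields a model of $\ca n+\neg\psi(X')$, which is impossible. For the claim about fixed~$k$, apply the same argument externally, to a model of $\atr+\exists X\neg\psi(X)$ and all sentences $\Ch(n-1,k)$.
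\end{proof}

Together with Proposition~\ref{prop:patterns} and Theorem~\ref{thm:lower}, we get the bounds that were announced in the introduction:

\begin{corollary}\label{cor:sandwich}
For $2\leq n<\omega$, the statement $\forall k\,\Pat(n,k)$ follows from $\Pi^1_3$-reflection for $\ca{n+1}$ and implies $\Pi^1_3$-reflection for $\ca n$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:reflection}]
Over $\atr$, both claims follow from Theorems~\ref{thm:lower} and~\ref{thm:upper} and Proposition~\ref{prop:reflection}. By conservativity they hold over $\mathsf{ATR}_0$. The latter is axiomatized by $\Pi^1_3$-theorems of~$\ca n$. So it suffices to show in $\rca$ that $\Sys(n,1)$ implies $\Pi^1_1$-comprehension.

We first derive arithmetical comprehension. By a result of Girard (see~\cite{hirst}), we need to show that $2^Y$ is well founded for each well order~$Y$. Here $2^Y$ is the lexicographic order of finite strictly decreasing sequences in~$Y$. Take a system with a full point for the constant dilator $Y+1$. Say that points $\mu_0<\dots<\mu_l$ represent $\langle y_0,\dots,y_l\rangle$ if $H(\mu_i,y_i)$ holds for all~$i$. By~(R3), each non-empty sequence has a representation. From a representation of~$w$ we can find one of any non-empty $w'<w$ with a smaller last point. If $w'$ is an initial segment of~$w$, we truncate. Otherwise we keep the points before the first difference~$i$, and obtain the remaining ones by applying (R3) at~$\mu_i$. The points can be found by search. So a descending sequence in $2^Y$ would compute one in the system.

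Now let $D$ be any dilator, and let $\Omega$ be a full point in a system for $D+1$. For $t\in D(\Omega)$, arithmetical comprehension allows us to define $\vartheta(t)$ as the least $\mu$ with $H(\mu,t)$. By~(R3) this point exists and lies below~$\Omega$. It lies above $\supp(t)$. If we have $s<t$ and $\supp(s)$ lies below $\vartheta(t)$, then (R3) gives $\vartheta(s)<\vartheta(t)$. This means that the points below $\Omega$ form a well founded Bachmann-Howard fixed point of~$D$. According to~\cite{freund-computable}, the existence of such fixed points for all dilators is equivalent to $\Pi^1_1$-comprehension over~$\rca$.
\end{proof}

We conclude with the result about the relations from~(\ref{eq:patterns}).

\begin{proof}[Proof of Theorem~\ref{thm:full}]
We show that each of (i) to~(iii) is equivalent to the statement that $\Ch(n,k)$ holds for all finite $n$ and~$k$. For~(iii) this is Proposition~\ref{prop:reflection}.

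Statement~(i) follows from the principles $\Ch(n,2)$, by Proposition~\ref{prop:patterns}. Conversely, $\alpha<^E_{n+1}\beta$ entails that $C_n(\alpha)$ is infinite, by Lemma~\ref{lem:marks}. Its elements form a $<^E_n$-chain. So (i) implies $\Pat(n,k)$ for all finite $n$ and~$k$. Proposition~\ref{prop:patterns} and Theorem~\ref{thm:lower} yield all principles $\Ch(n,k)$.

Concerning~(ii), let $A\prec_{n+2}B$ be admissible. An instance of $\Sigma_n$-separation with parameters in~$A$ has a witness in~$B$, which is obtained by evaluating the formula in~$A$. An instance of $\Sigma_n$-collection has the witness $A\in B$. In both cases, the existence of a witness is a $\Sigma_{n+2}$-statement, which passes to~$A$. Conversely, let $x\subseteq\mathbb N$ code a given set. Take $A\ni x$ as in~(ii), for an index that is sufficiently large compared to~$n$. The usual proof of the reflection theorem, carried out in~$A$, gives unboundedly many $\gamma$ with $L_\gamma[x]\prec_nL[x]^A$. These levels are admissible, contain the given set, and form a $\prec_n$-chain.

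The last claim of the theorem holds since Proposition~\ref{prop:patterns} and Theorem~\ref{thm:lower} provide the implications
\[
\Ch(\omega,k+5)\;\Rightarrow\;\Pat(\omega,k+5)\;\Rightarrow\;\Sys(\omega,k+3)\;\Rightarrow\;\Ch(\omega,k).\qedhere
\]
\end{proof}

\end{document}
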